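\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\cls}{\mathcal{S}}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Zero products of Toeplitz operators]{Zero products of Toeplitz operators on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B35, 30H10, 30F35, 46J15, 43A17}

\keywords{Toeplitz operators, zero product problem, multiply connected domains, surfaces of Widom type, fiber dimension, ordered groups}

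\begin{abstract}
A finite product of Toeplitz operators on a Hardy space of a Riemann surface of Widom type has finite rank if and only if one of the symbols is zero. This settles the zero product problem, for any number of factors, on the annulus and on every finite bordered Riemann surface. For the disc, it gives a short proof of the theorem of Aleman and Vukoti\'c.

We deduce the result from a version of Sylvester's law of nullity for Toeplitz operators with matrix symbols. The same argument shows that the zero product theorem holds over a countable ordered abelian group exactly when the order is Archimedean.
\end{abstract}

\maketitle

\section{Introduction}

The passage from a symbol to its Toeplitz operator is linear but not multiplicative, and this makes even simple questions about products difficult. A well known instance goes back to Brown and Halmos \cite{BH}, who proved that the product of two nonzero Toeplitz operators on the Hardy space of the unit disc $\D$ is nonzero. The same statement for more factors was proved by Guo \cite{Guo} for five, by Gu \cite{Gu} for six, and finally by Aleman and Vukoti\'c \cite{AV} in general.

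Much less is known when the disc is replaced by a multiply connected domain. Toeplitz operators in this setting were studied systematically by Abrahamse \cite{Abrahamse} in 1974, but progress on zero products is recent. For two factors on the annulus, Das and Narayanan \cite{DN} obtained a partial result, and Adhikari, Das, Jain and Sarkar \cite{ADJS} proved the full statement. See also Adhikari \cite{Adhikari} for algebraic properties of Toeplitz operators on multiply connected domains. To our knowledge, the problem for an arbitrary number of factors has remained open even on the annulus.

In this paper we answer the following question: can a finite product of nonzero Toeplitz operators on a multiply connected domain, or on a Riemann surface, be zero? We allow infinite connectivity and infinite genus.

We first fix the setting. Let $R = \D/\Gamma$, where $\Gamma$ is a Fuchsian group without elliptic elements. Let $m$ be the normalized Lebesgue measure on the unit circle $\T$, and let $L^p$ and $H^p$ be the usual spaces on $\T$. For a unimodular character $\alpha$ of $\Gamma$, put
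\[
L^p(\alpha) = \{f \in L^p : f \circ \gamma = \alpha(\gamma) f \text{ for all } \gamma \in \Gamma\}, \qquad H^p(\alpha) = L^p(\alpha) \cap H^p.
\]
Members of these spaces are called \emph{character automorphic}. For the trivial character we write $L^p(\Gamma)$ and $H^p(\Gamma)$. The surface $R$ is of \emph{Widom type} if $H^\infty(\alpha)$ contains a nonconstant function for every $\alpha$. All finite bordered surfaces are of Widom type, and so are many infinitely connected ones \cite{Widom, Hasumi}.

Such a surface carries many natural Hardy spaces, and we treat them together. By a \emph{Hardy space on $R$} we mean a closed subspace $H$ of some $H^2(\alpha)$ such that
\begin{equation}\label{eqn: hardy}
h H^\infty(\Gamma) \subseteq H \quad \text{for some nonzero } h \in H.
\end{equation}
Examples are $H^2(\alpha)$ itself and the closure of $H^\infty(\alpha)$. Weighted Hardy spaces of bordered surfaces are also of this form (see Section \ref{sec: bordered}). The \emph{Toeplitz operator} with symbol $\vp \in L^\infty(\Gamma)$ is
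\[
T_\vp f = P(\vp f) \qquad (f \in H),
\]
where $P$ is the orthogonal projection of $L^2(\alpha)$ onto $H$. Our main result is the following.

\begin{theorem}\label{thm: main}
Let $H$ be a Hardy space on a Riemann surface of Widom type, and let $\vp_1, \ldots, \vp_N \in L^\infty(\Gamma)$. Then $T_{\vp_1} \cdots T_{\vp_N}$ has finite rank if and only if $\vp_j = 0$ a.e.\ for some $j$.
\end{theorem}

This is the scalar case of an inequality for matrix symbols. An $n \times n$ matrix $F$ with entries in $L^\infty(\Gamma)$ defines a Toeplitz operator $T_F$ on $H \otimes \C^n$ in the usual way. Put
\[
\nu(F) = \essinf_{\zeta} \, \dim \ker F(\zeta).
\]
The \emph{fiber dimension} $\fd(M)$ of a linear subspace $M$ of $H \otimes \C^n$ is the largest $r$ for which some $r$ members of $M$ take linearly independent values on a set of positive measure.

\begin{theorem}\label{thm: sylvester}
Let $H$ be as in Theorem \ref{thm: main}, and let $F_1, \ldots, F_N$ be $n \times n$ matrices with entries in $L^\infty(\Gamma)$. For every closed subspace $M$ of finite codimension in $H \otimes \C^n$,
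\begin{equation}\label{eqn: sylvester}
\fd\big(T_{F_1} \cdots T_{F_N} M\big) \geq n - \sum_{j=1}^N \nu(F_j).
\end{equation}
In particular, if $T_{F_1} \cdots T_{F_N}$ has finite rank, then $\sum_j \nu(F_j) \geq n$.
\end{theorem}

For constant symbols this is Sylvester's law of nullity, and constant diagonal projections show that the bound is sharp. The point is that each factor contributes only its \emph{smallest} nullity. These minima may be attained on disjoint sets, and the pointwise product $F_1 \cdots F_N$ may vanish almost everywhere.

On the disc, the zero product theorem is that of Aleman and Vukoti\'c. Their proof uses nearly invariant subspaces and vector-valued Hardy spaces, and also gives a vector-valued version, with which Theorem \ref{thm: sylvester} should be compared. What we claim for the disc is a short proof. Other surfaces are not covered by simply projecting them onto the disc. For instance, a two-sheeted map of the annulus onto $\D$ turns a symbol supported on one boundary circle into a $2 \times 2$ symbol that is singular everywhere, and two such symbols can have zero product on $H^2 \otimes \C^2$ as far as their ranks are concerned.

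As in \cite{AV}, we study all the partial products together, as one vector-valued function. We then evaluate at boundary points. The intermediate vectors lie in $H$, and the terms discarded by the projections lie in $H^\perp$. On both sides the uniqueness theorem of F.~and M.~Riesz makes ranks constant almost everywhere, so the different symbols can be tested at different points. Constancy of rank is the standard fact behind fiber dimension, a notion applied to sums of Toeplitz products on the polydisc by Yu \cite{Yu}. We also test the operators on vectors of high frequency, a classical device \cite{BH, BarriaHalmos} that is used on the annulus in \cite{ADJS}.

Section \ref{sec: prep} establishes two properties of Hardy spaces on surfaces of Widom type. In Section \ref{sec: main} we prove Theorems \ref{thm: main} and \ref{thm: sylvester} from these two properties alone. Section \ref{sec: bordered} restates the result for finite bordered surfaces. In Section \ref{sec: appl} we apply the same argument to ordered groups, and we show that neither the condition on the surface nor the orthogonality of $P$ can simply be omitted.

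\section{Preliminary results}\label{sec: prep}

In this section $R$ is of Widom type, and $H \subseteq H^2(\alpha)$ is a Hardy space on $R$. We write $H^\perp = L^2(\alpha) \ominus H$ and $Q = I - P$. We quote one result on such surfaces, due to Pommerenke \cite{Pom} (see also \cite[Section 2]{VY}): the function
\[
\rho(\zeta) = \sum_{\gamma \in \Gamma} |\gamma'(\zeta)| \qquad (\zeta \in \T)
\]
is finite a.e., and $\log \rho \in L^1$. Note that $\rho \geq 1$, and that on $\T$
\begin{equation}\label{eqn: chain}
|\gamma'| \, (\rho \circ \gamma) = \rho \quad \text{and} \quad |\gamma'| = \frac{\zeta \gamma'}{\gamma} \qquad (\gamma \in \Gamma).
\end{equation}

Since $4|\gamma'(\zeta)| \geq 1 - |\gamma^{-1}(0)|^2$, the orbit of $0$ is a Blaschke sequence. Let $b$ be the Blaschke product with simple zeros on this orbit. It is character automorphic, and we denote its character by $\kappa$. An outer function $g$ whose modulus is $\Gamma$-invariant is also character automorphic, because $g \circ \gamma$ is an outer function with the same modulus.

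For a character $\beta$ and $f \in L^\infty$, define
\[
\E_\beta f = \frac{1}{\rho} \sum_{\gamma \in \Gamma} \overline{\beta(\gamma)} \, |\gamma'| \, (f \circ \gamma).
\]
Then $\|\E_\beta f\|_\infty \leq \|f\|_\infty$, and the chain rule gives $\E_\beta f \in L^\infty(\beta)$. We omit the subscript when $\beta$ is trivial. The next lemma is known from the work of Widom and Pommerenke, and for finite surfaces the use of this averaging goes back to Forelli \cite{Forelli}. We include the short proof.

\begin{lemma}\label{lemma: average}
There is a character automorphic inner function $\Delta$, with $\Delta(0) \neq 0$, such that the following hold.
\begin{enumerate}
\item $\int_\T g \, \E f \, dm = \int_\T g f \, dm$ for all $f \in L^\infty$ and $g \in L^1(\Gamma)$.
\item $\Delta \, \E f \in H^\infty$ for all $f \in H^\infty$.
\item For each character $\beta$ there is $h_\beta \in H^\infty(\beta)$ with $\|h_\beta\|_\infty \leq 1$ and $h_\beta(0) = \Delta(0)$.
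\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn: chain} and a change of variable,
\[
\int_\T g \, \frac{|\gamma'|}{\rho} \, (f \circ \gamma) \, dm = \int_\T \Big(\frac{gf}{\rho}\Big) \circ \gamma \, dm = \int_\T \frac{gf}{\rho} \, |(\gamma^{-1})'| \, dm.
\]
Summing over $\gamma$ gives (1). The same computation with $|g|$ and $|f|$ justifies the interchange of sum and integral.

Let $\psi$ be an outer function with $|\psi| = 1/\rho$, and define the unimodular function $\Delta = \bar{\zeta} b \psi \rho$ on $\T$. For $f \in H^\infty$, the second identity in \eqref{eqn: chain} gives
\[
\Delta \, \E_\beta f = \sum_{\gamma \in \Gamma} \overline{\beta(\gamma)} \, \psi \, \frac{b}{\gamma} \, \gamma' \, (f \circ \gamma).
\]
Each $b/\gamma$ is a Blaschke product, so each term lies in $H^\infty$. The series converges a.e., with partial sums bounded by $\|f\|_\infty$, and hence it converges in $H^2$. Thus $\Delta \, \E_\beta f \in H^\infty$, which proves (2). Only the identity of $\Gamma$ contributes at the origin, so
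\begin{equation}\label{eqn: origin}
(\Delta \, \E_\beta f)(0) = \psi(0) b'(0) f(0).
\end{equation}
Taking $\beta$ trivial and $f = 1$, we see that $\Delta$ is inner and $\Delta(0) = \psi(0) b'(0) \neq 0$.

The outer functions $\psi \circ \gamma$ and $\gamma' \psi$ have the same modulus, so they differ by a unimodular constant. Also $(\bar{\zeta} \rho) \circ \gamma = \bar{\zeta} \rho / \gamma'$ by \eqref{eqn: chain}. Hence $\Delta$ is character automorphic, say with character $\delta$. By \eqref{eqn: origin}, the function $h_\beta = \Delta \, \E_{\beta \delta^{-1}} 1$ satisfies (3).
\end{proof}

We now show that $H^\perp$ consists of conjugates of functions of bounded type. For $H = H^2(\alpha)$ this follows from the inverse Cauchy theorem \cite{Hasumi, VY}, and the proof in general is the same.

\begin{lemma}\label{lemma: complement}
There is a nonzero $q \in H^\infty(\alpha)$ such that $\|q\|_\infty \leq 1$, $q H^\infty(\Gamma) \subseteq H$, and $q \bar{w} \in z H^2$ for all $w \in H^\perp$.
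\end{lemma}

\begin{proof}
Take $h$ as in \eqref{eqn: hardy}, and let $g$ be an outer function with $|g| = \min\{1, 1/|h|\}$. Since $|h|$ is $\Gamma$-invariant, $g$ is character automorphic. Choose $\beta$ so that $g h_\beta \Delta \in H^\infty(\Gamma)$, and put $q = h g h_\beta \Delta$. Then $q \neq 0$, $|q| \leq 1$ and $q H^\infty(\Gamma) \subseteq H$.

Let $f \in H^\infty$ and $w \in H^\perp$. By Lemma \ref{lemma: average}(2), $g h_\beta \Delta \, \E f \in H^\infty(\Gamma)$, and so $q \, \E f \in H$. The function $q \bar{w}$ is $\Gamma$-invariant, so Lemma \ref{lemma: average}(1) yields
\[
\int_\T f q \bar{w} \, dm = \int_\T (\E f) \, q \bar{w} \, dm = 0.
\]
As $f \in H^\infty$ is arbitrary, $q \bar{w} \in z H^2$.
\end{proof}

The following proposition contains everything that we need to know about $H$.

\begin{proposition}\label{prop: two properties}
The space $H$ has the following two properties.
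\begin{enumerate}
\item[(U)] A determinant whose entries all lie in $H$, or all lie in $H^\perp$, is either zero a.e.\ or nonzero a.e.
\item[(S)] There is a sequence $(e_k)$ in $H$, with $|e_k| \leq 1$ and $e_k \to 0$ weakly, such that $\|Q(\vp e_k)\| \to 0$ for every symbol $\vp$, and $\inf_k \int_Z |e_k|^2 > 0$ for every set $Z$ of positive measure.
\end{enumerate}
\end{proposition}

\begin{proof}
A determinant with entries in $H$ is the boundary function of a function of bounded type in $\D$. By Lemma \ref{lemma: complement}, the same is true of the conjugate of a determinant with entries in $H^\perp$. A nonzero function of bounded type has nonzero boundary values a.e. This proves (U).

For (S), put $g_k = b^k h_{\kappa^{-k}} \in H^\infty(\Gamma)$ and $e_k = q g_k$. Then $e_k \in H$ and $|e_k| \leq 1$. Since $e_k \in z^k H^2$, the sequence is weakly null. If $w \in H^\perp$ is a unit vector, then $e_k \bar{w} = g_k (q \bar{w})$ lies in the unit ball of $z^{k+1} H^2$. Hence, for $\vp \in L^\infty(\Gamma)$,
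\[
|\langle \vp e_k, w \rangle|^2 \leq \sum_{j > k} |\widehat{\vp}(-j)|^2.
\]
The right side does not depend on $w$ and tends to $0$, so $\|Q(\vp e_k)\| \to 0$. Finally,
\[
\int_\T \log |e_k| \, dm \geq \int_\T \log |q| \, dm + \log |\Delta(0)| =: -C.
\]
Since $\log |e_k| \leq 0$, Jensen's inequality gives $\int_Z |e_k|^2 \, dm \geq m(Z) e^{-2C/m(Z)}$ whenever $m(Z) > 0$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

The argument uses nothing about surfaces, so we give it in the following setting. Let $(\Omega, \mu)$ be a probability space, and let $\cls$ be a unital subalgebra of $L^\infty(\mu)$, whose elements are the symbols. Let $H \subseteq L$ be closed subspaces of $L^2(\mu)$ with $\cls L \subseteq L$. Put $H^\perp = L \ominus H$, and let $P$ and $Q$ be the orthogonal projections of $L$ onto $H$ and $H^\perp$. They act on vector-valued functions coordinatewise. The notions $T_F$, $\nu(F)$ and $\fd$ are defined as in the introduction. \emph{Throughout this section we assume} (U) \emph{and} (S).

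Fix $n \times n$ matrices $F_1, \ldots, F_N$ over $\cls$ and a closed subspace $M$ of finite codimension in $H \otimes \C^n$. Let $\epsilon_1, \ldots, \epsilon_n$ be the standard basis of $\C^n$. For $k \geq 1$ and $1 \leq s \leq n$, let $v^N_{k,s}$ be the orthogonal projection of $e_k \epsilon_s$ onto $M$. For $j = N, \ldots, 1$, define
\[
v^{j-1}_{k,s} = P(F_j v^j_{k,s}) \quad \text{and} \quad w^j_{k,s} = Q(F_j v^j_{k,s}).
\]
Thus $v^0_{k,s} \in T_{F_1} \cdots T_{F_N} M$, and
\begin{equation}\label{eqn: split}
F_j v^j_{k,s} = v^{j-1}_{k,s} + w^j_{k,s}.
\end{equation}

\begin{lemma}\label{lemma: asymptotic}
As $k \to \infty$, we have $\|v^N_{k,s} - e_k \epsilon_s\| \to 0$ and $\|w^j_{k,s}\| \to 0$ for all $j$ and $s$.
\end{lemma}

\begin{proof}
The first limit holds because $e_k \to 0$ weakly and $M$ has finite codimension. Put $G_j = F_{j+1} \cdots F_N$, with $G_N = I$, and suppose that $\|v^j_{k,s} - e_k G_j \epsilon_s\| \to 0$ for some $j \geq 1$. Then
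\[
\|F_j v^j_{k,s} - e_k G_{j-1} \epsilon_s\| \to 0.
\]
The entries of $G_{j-1}$ belong to $\cls$, so (S) gives $\|w^j_{k,s}\| \to 0$. By \eqref{eqn: split}, it follows that $\|v^{j-1}_{k,s} - e_k G_{j-1} \epsilon_s\| \to 0$. The lemma follows by downward induction on $j$.
\end{proof}

Property (S) passes to subsequences. We may therefore assume that the limits in Lemma \ref{lemma: asymptotic} also hold almost everywhere. Fix representatives of the countably many functions defined so far.

Let $\clf$ be the vector space of finitely supported families $c = (c_{k,s})$ of complex numbers. For $\zeta \in \Omega$, define linear maps from $\clf$ to $\C^n$ by
\[
V_j(\zeta) c = \sum_{k,s} c_{k,s} v^j_{k,s}(\zeta) \quad \text{and} \quad W_j(\zeta) c = \sum_{k,s} c_{k,s} w^j_{k,s}(\zeta).
\]
By \eqref{eqn: split}, for a.e.\ $\zeta$,
\begin{equation}\label{eqn: pointwise}
F_j(\zeta) V_j(\zeta) = V_{j-1}(\zeta) + W_j(\zeta) \qquad (1 \leq j \leq N).
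\end{equation}
For $0 \leq j \leq N$, put
\[
A_j(\zeta) = \bigcap_{i=0}^j \ker V_i(\zeta), \qquad B_j(\zeta) = \bigcap_{i=1}^j \ker W_i(\zeta),
\]
where $B_0(\zeta) = \clf$, and define
\[
D_j(\zeta) = V_j(\zeta) B_j(\zeta) \subseteq \C^n.
\]
The next lemma is the key step.

\begin{lemma}\label{lemma: constant}
For each $j$, the dimension of $D_j(\zeta)$ is equal a.e.\ to a constant $d_j$.
\end{lemma}

\begin{proof}
The codimension of $A_j(\zeta)$ in $\clf$ is the rank of the map $(V_0(\zeta), \ldots, V_j(\zeta))$. The matrix of this map has finitely many rows and countably many columns, and its entries are values at $\zeta$ of fixed functions in $H$. By (U), each of its countably many minors is zero a.e.\ or nonzero a.e. Hence the rank is equal a.e.\ to a constant $a_j$. The same reasoning, applied to $H^\perp$, shows that the codimension of $B_j(\zeta)$ is equal a.e.\ to a constant $b_j$.

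Take $\zeta$ where \eqref{eqn: pointwise} holds. Then $A_j(\zeta) \subseteq B_j(\zeta)$. Moreover, on $B_j(\zeta)$ we have $V_{i-1}(\zeta) = F_i(\zeta) V_i(\zeta)$ for $1 \leq i \leq j$. So a vector of $B_j(\zeta)$ that is annihilated by $V_j(\zeta)$ lies in $A_j(\zeta)$. In other words, the restriction of $V_j(\zeta)$ to $B_j(\zeta)$ has kernel $A_j(\zeta)$. Therefore $\dim D_j(\zeta) = a_j - b_j$ a.e.
\end{proof}

\begin{lemma}\label{lemma: top}
$d_N = n$.
\end{lemma}

\begin{proof}
By (S) and dominated convergence, the set on which $e_k \to 0$ has measure zero. Take $\zeta$ outside this set at which the limits of Lemma \ref{lemma: asymptotic} hold. Along some subsequence, $e_k(\zeta) \to t$ with $t \neq 0$. The range of the map
\[
(V_N(\zeta), W_1(\zeta), \ldots, W_N(\zeta)) : \clf \to \C^{n(N+1)}
\]
is a linear subspace of a finite dimensional space, so it is closed. It contains the vectors
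\[
(v^N_{k,s}(\zeta), w^1_{k,s}(\zeta), \ldots, w^N_{k,s}(\zeta)),
\]
and hence it contains their limit $(t \epsilon_s, 0, \ldots, 0)$ along the subsequence. This says that $\epsilon_s \in D_N(\zeta)$ for every $s$.
\end{proof}

\begin{proposition}\label{prop: abstract}
If {\rm (U)} and {\rm (S)} hold, then so does \eqref{eqn: sylvester}.
\end{proposition}

\begin{proof}
Let $1 \leq j \leq N$. By \eqref{eqn: pointwise}, and since $B_j(\zeta) \subseteq B_{j-1}(\zeta)$, we have for a.e.\ $\zeta$
\[
F_j(\zeta) D_j(\zeta) = V_{j-1}(\zeta) B_j(\zeta) \subseteq D_{j-1}(\zeta).
\]
Hence $d_j \leq d_{j-1} + \dim \ker F_j(\zeta)$ a.e. Neither $d_j$ nor $d_{j-1}$ depends on $\zeta$, so
\[
d_j \leq d_{j-1} + \nu(F_j).
\]
Adding these inequalities and using Lemma \ref{lemma: top}, we get $n \leq d_0 + \sum_j \nu(F_j)$. Finally, $D_0(\zeta)$ is spanned by the values at $\zeta$ of the functions $v^0_{k,s}$, and therefore $d_0 \leq \fd(T_{F_1} \cdots T_{F_N} M)$.
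\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: sylvester}]
Take $\Omega = \T$, $\mu = m$, $\cls = L^\infty(\Gamma)$ and $L = L^2(\alpha)$. Propositions \ref{prop: two properties} and \ref{prop: abstract} give \eqref{eqn: sylvester}. If the product has finite rank, then we may take $M$ to be its kernel, and we obtain $\sum_j \nu(F_j) \geq n$. This proves Theorem \ref{thm: sylvester}.

For $n = 1$, we have $\nu(\vp) = 1$ if $\vp = 0$ a.e., and $\nu(\vp) = 0$ otherwise. So a product of finite rank has a zero symbol. The converse is obvious.
\end{proof}

For the Hardy space of the disc, (U) is the classical uniqueness theorem and (S) holds with $e_k = z^k$. This section is therefore, by itself, a proof of the theorem of Aleman and Vukoti\'c.

\section{Bordered surfaces and weights}\label{sec: bordered}

We now state the result in the form in which the problem is usually posed. Let $R$ be the interior of a connected compact bordered Riemann surface with nonempty border $\partial R$. For example, $R$ may be a plane domain bounded by finitely many disjoint analytic Jordan curves. Let $\omega$ be the harmonic measure on $\partial R$ of a point of $R$, and let
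\[
d\sigma = \tau \, d\omega, \qquad \tau \geq 0, \quad \tau, \, \log \tau \in L^1(\omega).
\]
Arc length is an example of such a measure. Let $H^2(\sigma)$ be the closure in $L^2(\sigma)$ of the boundary values of $H^\infty(R)$. Toeplitz operators on $H^2(\sigma)$ are defined by means of the orthogonal projection of $L^2(\sigma)$ onto $H^2(\sigma)$. For the annulus with arc length normalized on each circle, these are the operators of \cite{DN, ADJS}.

\begin{corollary}\label{cor: bordered}
Let $\vp_1, \ldots, \vp_N \in L^\infty(\partial R)$. The operator $T_{\vp_1} \cdots T_{\vp_N}$ on $H^2(\sigma)$ has finite rank if and only if some $\vp_j$ vanishes a.e.\ on $\partial R$. Inequality \eqref{eqn: sylvester} holds as well.
\end{corollary}

\begin{proof}
Let $\pi : \D \to R$ be a universal covering map that sends $0$ to the base point of $\omega$, and let $\Gamma$ be its covering group. It is standard that $\pi$ has boundary values in $\partial R$ a.e., and that $f \mapsto f \circ \pi$ maps $L^p(\omega)$ isometrically onto $L^p(\Gamma)$ and $H^\infty(R)$ onto $H^\infty(\Gamma)$; see \cite{Forelli, Abrahamse, Hasumi}.

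Let $h$ be an outer function with $|h|^2 = \tau \circ \pi$. Then $h \in H^2(\alpha)$ for some $\alpha$, and $Uf = h \, (f \circ \pi)$ defines a unitary operator from $L^2(\sigma)$ onto $L^2(\alpha)$. It carries multiplication by $\vp$ to multiplication by $\vp \circ \pi$. It also carries $H^2(\sigma)$ onto the closure of $h H^\infty(\Gamma)$, which is a Hardy space on $R$. Since $R$ is of Widom type, Theorems \ref{thm: main} and \ref{thm: sylvester} apply.
\end{proof}

\section{Applications and limitations}\label{sec: appl}

We start with polynomials in a single operator. If $p$ has roots $\lambda_1, \ldots, \lambda_N$, then $p(T_\vp)$ is a scalar multiple of $T_{\vp - \lambda_1} \cdots T_{\vp - \lambda_N}$. Theorem \ref{thm: main} therefore gives the following.

\begin{corollary}
Let $H$ be a Hardy space on a surface of Widom type, and let $\vp \in L^\infty(\Gamma)$ be nonconstant. Then $p(T_\vp)$ has infinite rank for every nonconstant polynomial $p$.
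\end{corollary}

Next we consider ordered groups. Let $G \neq \{0\}$ be a countable totally ordered abelian group, and let $K$ be its compact dual group with normalized Haar measure. Write $\chi_\lambda$ for the character of $K$ given by $\lambda \in G$. The Hardy space $H^2(K)$ is the closed span in $L^2(K)$ of $\{\chi_\lambda : \lambda \geq 0\}$, and Toeplitz operators on it have symbols in $L^\infty(K)$. Here the zero product theorem holds exactly for Archimedean orders. The uniqueness property used in the proof is classical \cite{HL}, and we recall the argument.

\begin{theorem}\label{thm: ordered}
The following are equivalent.
\begin{enumerate}
\item The order of $G$ is Archimedean.
\item Every finite product of Toeplitz operators on $H^2(K)$ with nonzero symbols has infinite rank.
\item Every product of two Toeplitz operators on $H^2(K)$ with nonzero symbols is nonzero.
\end{enumerate}
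\end{theorem}

\begin{proof}
Assume (1). By H\"older's theorem we may regard $G$ as an ordered subgroup of $\R$. We verify (S) and (U) with $L = L^2(K)$ and $\cls = L^\infty(K)$. For (S), fix $\lambda > 0$ in $G$ and take $e_k = \chi_{k\lambda}$. These functions are unimodular and orthonormal, and
\[
\|Q(\vp e_k)\|^2 = \sum_{\eta < -k\lambda} |\widehat{\vp}(\eta)|^2 \to 0.
\]

For (U), it suffices to consider entries in $H^2(K)$, because the conjugate of a function orthogonal to $H^2(K)$ lies in $H^2(K)$. For $t \in \R$, define $\xi_t \in K$ by $\chi_\eta(\xi_t) = e^{i \eta t}$. Given $f \in H^2(K)$, choose analytic trigonometric polynomials $p_k$ with $\sum_k \|f - p_k\|^2 < \infty$. By Fubini's theorem, for a.e.\ $x \in K$ the functions $t \mapsto p_k(x + \xi_t)$ converge to $t \mapsto f(x + \xi_t)$ in $L^2(dt/(1+t^2))$. They extend to bounded analytic functions on the upper half-plane. Hence, after a Cayley transform, the limit belongs to $H^2$.

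Now let $Z$ be the zero set of a determinant with entries in $H^2(K)$. By what we have just shown, for a.e.\ $x$ the function $t \mapsto 1_Z(x + \xi_t)$ is constant a.e. So if $\psi \in L^1(\R)$ has integral zero, then $\int 1_Z(x + \xi_t) \psi(t) \, dt = 0$ for a.e.\ $x$. Taking Fourier coefficients in $x$ gives
\[
\widehat{1_Z}(\eta) \int_\R e^{i \eta t} \psi(t) \, dt = 0 \qquad (\eta \in G).
\]
Thus $\widehat{1_Z}(\eta) = 0$ for $\eta \neq 0$, and $Z$ has measure $0$ or $1$. This proves (U), and Proposition \ref{prop: abstract} yields (2). Clearly (2) implies (3).

Suppose that (1) fails. Then there are $\lambda, \eta > 0$ with $k\lambda < \eta$ for all $k \in \Z$. Let $f$ be the indicator function of $\{\operatorname{Re} \chi_\lambda > 0\}$, and put $g = 1 - f$. Both functions are nonzero, since $\chi_\lambda$ is uniformly distributed on $\T$. The Fourier transform of $\chi_\eta g$ is supported in $\eta + \Z\lambda$, which consists of positive elements. Hence multiplication by $\chi_\eta g$ leaves $H^2(K)$ invariant, and
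\[
T_{\bar{\chi}_\eta f} \, T_{\chi_\eta g} = T_{fg} = 0.
\]
So (3) fails.
\end{proof}

We close with three remarks on the hypotheses of Theorem \ref{thm: main}. First, finite rank cannot be weakened to compactness. Already on the disc, $T_\vp T_\psi$ is compact when $\vp$ and $\psi$ are continuous and have disjoint supports.

Second, the theorem is false on general surfaces, even for one factor. Following Myrberg \cite{Myrberg}, let $p : R \to \D$ be the two-sheeted covering branched over the points $1 - 1/k$, $k \geq 2$, and let $\pi : \D \to R$ be a universal covering map. For a function in $H^2(R)$, the square of the difference of its values on the two sheets belongs to $H^1$ and vanishes on a non-Blaschke sequence. So every member of $H^2(\Gamma)$ is a function of the inner function $p \circ \pi$. On the other hand, $R$ carries a bounded harmonic function with different boundary values on the two sheets over an arc near $-1$. Its boundary function $\vp_0 \in L^\infty(\Gamma)$ is not a function of $p \circ \pi$. Subtracting from $\vp_0$ its conditional expectation given $p \circ \pi$, we obtain a nonzero symbol $\vp$ with $T_\vp = 0$.

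Third, the projection matters. On an annulus centered at $0$, replace $P$ by the Cauchy projection, and let $\vp$ and $\psi$ be the indicator functions of the outer and the inner circle. Then $T_\vp$ and $T_\psi$ retain, respectively, the nonnegative and the negative powers in a Laurent series, and so $T_\vp T_\psi = 0$. The range of the projection is unchanged, but its kernel now contains nonzero functions that vanish on a whole boundary circle. Thus the part of (U) that concerns the complement is essential. That part also fails for the Hardy spaces of the polydisc and the ball in dimension at least two, and for the Bergman space. Our argument says nothing about those cases.

To summarize, let $T = T_{\vp_1} \cdots T_{\vp_N}$ be a product of Toeplitz operators with nonzero symbols. Then:
\begin{enumerate}
\item $T$ has infinite rank on every Hardy space of a surface of Widom type. This includes the weighted Hardy spaces of the annulus and of all finite bordered surfaces.
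\item $T$ has infinite rank over every countable Archimedean ordered group. For any other order, $T$ can be zero with $N = 2$.
\end{enumerate}

\end{document}
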